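\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pseudo}{\widetilde{\mathbb{E}}}
\newcommand{\dks}{d_{\mathrm{KS}}^{\,\mathrm{eq}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathrm{F}}

\title{A Short Proof of the Local Statistics Threshold\\ for Spectral Planting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandeira, Banks, Kunisky, Moore, and Wein proposed the equitable stochastic
block model as a way to hide a large cut in a random $d$-regular graph. They
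proved that the degree-$(2,D)$ Local Statistics hierarchy detects the cut
exactly when the planted eigenvalue lies outside
$[-2\sqrt{d-1},2\sqrt{d-1}]$. We give a short proof of this theorem, including
the boundary case.

The lower bound comes from one explicit Gram matrix, built from a truncated
geometric sequence around each vertex. On the regular tree this matrix and the
planted coloring obey the same eigenvalue equation, up to a small error, and
this gives all the moment constraints at once. The upper bound is the expander
mixing lemma, and already holds at degree $(2,1)$. Its input, Friedman's
theorem, is the only substantial result that we quote. We also shorten the
proofs of the same authors' low-degree bounds, and extend them to linear
degree.
\end{abstract}

\section{Introduction}

A random $d$-regular graph has no very large $k$-cut, but it seems hard to
certify this for a given sample. Hoffman's bound \cite{Hof70}, together with
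Friedman's theorem, certifies that at most a fraction
$\frac{k-1}{k}\bigl(1+\frac{2\sqrt{d-1}}{d}+o(1)\bigr)$ of the edges can be cut.
Bandeira, Banks, Kunisky, Moore, and Wein \cite{BBKMW21} gave evidence that,
for large $d$, efficient algorithms cannot do substantially better.

\paragraph{Quiet planting.}
They plant an \emph{equitable} coloring, in which the number of neighbors that
a vertex has of each color is determined by its own color. The coloring cuts a
fraction $\frac{k-1}{k}(1-\eta)$ of the edges, and its centered color
indicators are eigenvectors with eigenvalue $\lambda=d\eta$. They conjecture
that when $|\lambda|<2\sqrt{d-1}$, and a small fraction of the edges is
rewired, no efficient test tells this graph from a uniform one. Hardness of
certification follows from the conjecture in one step. Rewiring few edges
barely changes the planted cut, so an algorithm certifying a smaller bound on
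uniform graphs would be such a test.

The main unconditional result behind this picture concerns the Local Statistics
hierarchy of semidefinite programs (SDPs), due to Banks, Mohanty, and
Raghavendra \cite{BMR21}. It states that the degree-$(2,D)$ program detects the
planting, for some $D$, if and only if $|\lambda|>2\sqrt{d-1}$. This is the
theorem we reprove. The conjecture itself is not addressed here.

\paragraph{Earlier proofs.}
The proof in \cite{BBKMW21} follows \cite{BMR21}. It first solves an auxiliary
SDP about non-backtracking walks, using the orthogonal polynomials of the
Kesten--McKay law, Gauss quadrature, and the density of their zeros. A lemma
adapted from \cite{BMR21} turns the resulting polynomial into a feasible
matrix. A series of pruning lemmas then passes from paths to all subgraphs, and
first and second moment calculations in the configuration model handle the
planted case. Kunisky and Yu \cite{KY24} extended the theorem, in the same
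framework, to noisy lifts of general base graphs. Yu \cite{Yu26} has since
proved a lower bound for such lifts against a different class of tests,
symmetric polynomial threshold functions.

\paragraph{A direct construction.}
We use none of these steps. Let $z$ be a root of $(d-1)z^2-\lambda z+1=0$, and
attach to each vertex $u$ the vector $f_u(v)=z^{\dist(u,v)}$, cut off at a large
radius $R$. Our SDP solution is the Gram matrix of these vectors after
normalization. It is positive semidefinite with unit diagonal on every graph,
so nothing needs to be repaired near short cycles.

\paragraph{Why does it work?}
The condition $|\lambda|\le2\sqrt{d-1}$ says exactly that both roots have
$|z|^2=1/(d-1)$. In that case all spheres of the regular tree carry about the
same share of $\|f_u\|^2$. The eigenvalue equation fails on only three of them,
so $f_u$ is an approximate eigenvector. Now a degree-$2$ moment constraint
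depends only on the average correlation between two vertices at a given
distance, and on the tree these averages are determined by the eigenvalue
equation. They are therefore nearly the same for our vectors as for the planted
coloring.

The vectors themselves are not new. Truncated radial vectors appear in Nilli's
proof of the Alon--Boppana bound \cite{Nil91}, and in the approximation of
Gaussian waves \cite{Elo09} by local processes \cite{CGHV15}. They have been
used to build solutions of cut and coloring SDPs
\cite{MS16,DMOSS19,BT19,TPM21}. What we add is the observation that they
satisfy the entire system of Local Statistics constraints, and a direct count
on the tree that shows it. We pass from a Gram matrix to a pseudoexpectation
with the same moments as \cite{BBKMW21}, but write it as a pseudo-density in
the sense of \cite{LRS15}, which makes the hard constraints automatic.

\subsection{Notation}

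Random variables are in bold. Unless we say otherwise, asymptotic notation
refers to $n\to\infty$ with the other parameters fixed, and \emph{w.h.p.}\ means
with probability $1-o(1)$. We write $a=b\pm\eps$ for $|a-b|\le\eps$, and
$(a)_m=a(a-1)\cdots(a-m+1)$. Graphs are simple, $A$ is the adjacency operator,
and $J$ is the all-ones matrix. An \emph{embedding} is an injective graph
homomorphism. The infinite $d$-regular tree is $T$, with root $o$. For colors
$i,j\in[k]$ we put
\[
  \psi(i,j)=k\,\mathbf 1[i=j]-1 .
\]

\section{Main Results}

\subsection{Setup and Definitions}

Fix integers $d,k\ge2$ and a real number $\eta$. Set $\lambda=d\eta$, and
assume that the $k\times k$ matrix
\[
  B=\lambda I+\frac{d-\lambda}{k}J
\]
has nonnegative integer entries. (It is called $dM$ in \cite{BBKMW21}.) Its rows
sum to $d$, so $|\lambda|\le d$. A $k$-coloring of a graph is \emph{equitable} if
every vertex of color $i$ has exactly $B_{ij}$ neighbors of color $j$.

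\begin{definition}[The two models]
Under $\QQ$, the graph $\bm G$ is a uniform $d$-regular graph on $[n]$. Under
$\PP$, we draw a uniform coloring $\bm\sigma:[n]\to[k]$ with classes of size
$n/k$, and then $\bm G$ uniformly among the graphs for which $\bm\sigma$ is
equitable. We let $n\to\infty$ through values for which these models exist.
\end{definition}

The SDP has a variable $x_{u,i}$ for each vertex $u$ and color $i$. A coloring
$\sigma$ corresponds to the point $x^\sigma_{u,i}=\mathbf 1[\sigma(u)=i]$. A
\emph{partially labelled graph} $(H,S,\tau)$ is a graph $H$ with a set
$S\subseteq V(H)$ and a map $\tau:S\to[k]$. We exclude isolated vertices outside
$S$. Given an input graph $G$, its counting polynomial is
\begin{equation}\label{eq:count}
  p_{(H,S,\tau)}(x)=\sum_{\text{embeddings }\phi:H\to G}\ \prod_{a\in S}x_{\phi(a),\tau(a)} .
\end{equation}
The value that this count should take is expressed through the constant
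\begin{equation}\label{eq:target}
  B^{(H,S)}_\tau=\sum_{\substack{\hat\tau:V(H)\to[k]\\ \hat\tau|_S=\tau}}
  \frac{\prod_{v\in V(H)}\prod_{j\in[k]}(B_{\hat\tau(v),j})_{\deg_j(v)}}
       {\prod_{vw\in E(H)}B_{\hat\tau(v),\hat\tau(w)}} .
\end{equation}
Here $\deg_j(v)$ is the number of neighbors of $v$ that $\hat\tau$ colors $j$,
and a term with zero numerator is read as zero. This constant is multiplicative
over the components of $H$.

\begin{definition}[Local Statistics SDP \cite{BMR21,BBKMW21}]
The \emph{degree-$(2,D)$ program with tolerance $\delta$} asks for a linear map
$\pseudo:\RR[x]_{\le2}\to\RR$ with $\pseudo1=1$ and the following properties.
\begin{enumerate}
\item (Positivity) $\pseudo p^2\ge0$ for every affine $p$.
\item (Hard constraints) $\pseudo p=0$ for every $p$ of degree at most $2$ in
the ideal generated by the polynomials $x_{u,i}^2-x_{u,i}$ and
$\sum_ix_{u,i}-1$.
\item (Moment constraints) If $|S|\le2$, and $H$ has at most $D$ edges and has
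$c$ components, then
\[
  \pseudo p_{(H,S,\tau)}=B^{(H,S)}_\tau\,(n/k)^{|V(H)|-|E(H)|}\pm\delta n^{c}.
\]
\end{enumerate}
The associated test reports ``planted'' when the program is feasible.
\end{definition}

Up to isomorphism, the moment constraints form a finite list that does not
depend on $n$.

\subsection{Random Regular Graphs}

Let $\dks=\frac{2}{\eta^2}\bigl(1+\sqrt{1-\eta^2}\bigr)$, with $\dks=\infty$ when
$\eta=0$. The following is the theorem of \cite{BBKMW21} titled ``Local
Statistics analysis of eSBM,'' except that there the successful level is $D=2$
rather than $D=1$.\footnote{For $d=1$ both models are the uniform perfect
matching and $d<\dks$, so that case is trivial.}

\begin{theorem}[Local Statistics threshold]\label{thm:main}
The degree-$(2,D)$ program with tolerance $\delta$ behaves as follows.
\begin{enumerate}
\item[(a)] For all $D$ and $\delta>0$, it is w.h.p.\ feasible under $\PP$.
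\item[(b)] If $d>\dks$, there is $\delta>0$ such that for all $D\ge1$ it is
w.h.p.\ infeasible under $\QQ$.
\item[(c)] If $d\le\dks$, then for all $D$ and $\delta>0$ it is w.h.p.\ feasible
under $\QQ$.
\end{enumerate}
Thus some choice of $D$ and $\delta$ distinguishes $\PP$ from $\QQ$ w.h.p.\ if and
only if $d>\dks$.
\end{theorem}

For $\eta\neq0$, the roots of $\eta^2t^2-4t+4$ are $\dks$ and a number at most
$2$. Hence $d>\dks$ is equivalent to $\lambda^2>4(d-1)$, which is the form we
use. The proof is in Section~\ref{sec:ls}. Part (b) relies, as in
\cite{BBKMW21}, on the following result.

\begin{theorem}[Friedman \cite{Fri08}; see also \cite{Bor20}]\label{thm:friedman}
Fix $d\ge3$ and $\eps>0$. Under $\QQ$, w.h.p.\ every eigenvalue of $A$ on the
orthogonal complement of the all-ones vector has absolute value at most
$2\sqrt{d-1}+\eps$.
\end{theorem}

\subsection{Low-Degree Hardness for Spiked Models}

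The other rigorous evidence in \cite{BBKMW21} consists of bounds on
\[
  \|L^{\le D}\|=\sup_{\deg p\le D}\ \EE_{\mathrm{planted}}[p]\big/\sqrt{\EE_{\mathrm{null}}[p^2]}
\]
in three models. Fix a law $\pi$ on $\RR^k$ with bounded support, mean zero, and
covariance of operator norm $1$. Let $\bm U\in\RR^{n\times k}$ have independent
rows with law $\pi$, and let $\bm X=\bm U\bm U^\top/n$.
\begin{itemize}
\item \emph{Wigner.} The null observation is a symmetric Gaussian matrix $\bm W$
with independent centered entries, of variance $1/n$ above the diagonal and
$2/n$ on it. The planted observation is $\beta\bm X+\bm W$.
\item \emph{Wishart.} We see $N$ independent samples from $\mathcal N(0,I)$ or
from $\mathcal N(0,I+\beta\bm X)$. Here $\beta>-1$ and $n/N\to\gamma>0$, and
$\bm X$ is replaced by $0$ unless $I+\beta\bm X\succ0$.
\item \emph{Block model.} Each edge $uv$ appears independently, with probability
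$d/n$ or with probability $(1+\eta\,\psi(\bm\sigma(u),\bm\sigma(v)))d/n$. The
colors are independent and uniform, and now $d>0$ and
$\eta\in[-\frac1{k-1},1]$ are arbitrary.
\end{itemize}

\begin{theorem}\label{thm:ld}
Suppose that $\beta^2<1$, $\beta^2<\gamma$, or $d\eta^2<1$, respectively. Then
there is $c_0>0$ such that $\|L^{\le D}\|=O(1)$ for all $D\le c_0n$.
\end{theorem}

In \cite{BBKMW21} this is proved for $D=o(n/\log n)$. Our proof, in
Section~\ref{sec:ld}, is independent of Theorem~\ref{thm:main}.

\section{Local Statistics}\label{sec:ls}

We first work on the tree, then reduce the moment constraints to counts on the
tree, and finally prove the three parts of Theorem~\ref{thm:main}.

\subsection{Waves on the Regular Tree}

Define $\varphi(0)=1$, $\varphi(1)=\lambda/d$, and
$\varphi(s-1)+(d-1)\varphi(s+1)=\lambda\varphi(s)$ for $s\ge1$.

\begin{lemma}[Spherical means]\label{lem:mean}
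Suppose $y:T\to\RR$ satisfies $|Ay-\lambda y|\le\eps$ everywhere. Then its mean
$\bar y(s)$ over the sphere of radius $s$ about $o$ is
$\varphi(s)\,y(o)\pm C_s\eps$, where $C_s$ depends only on $s$ and $d$.
\end{lemma}

\begin{proof}
Averaging the hypothesis over spheres gives $d\bar y(1)=\lambda\bar y(0)\pm\eps$
and $\bar y(s-1)+(d-1)\bar y(s+1)=\lambda\bar y(s)\pm\eps$ for $s\ge1$. Induct on
$s$.
\end{proof}

For the next construction assume $\lambda^2\le4(d-1)$, and let $z\in\mathbb C$
solve $(d-1)z^2-\lambda z+1=0$. The two roots are conjugate or equal, so
$|z|^2=1/(d-1)$. For an integer $R\ge1$ and any $d$-regular graph, set
\begin{equation}\label{eq:K}
  f_u(v)=z^{\dist(u,v)}\,\mathbf 1[\dist(u,v)\le R],\qquad
  K_{uv}=\frac{\operatorname{Re}\langle f_u,f_v\rangle}{\|f_u\|\,\|f_v\|}.
\end{equation}
Then $K$ is a Gram matrix of unit vectors, and $K_{uv}=0$ if $\dist(u,v)>2R$. On
$T$, symmetry gives $K_{uv}=\rho_R(\dist(u,v))$ for some function $\rho_R$.

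\begin{lemma}\label{lem:wave}
For each fixed $s$, we have $\rho_R(s)\to\varphi(s)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
A sphere of radius $r\ge1$ in $T$ has $\frac d{d-1}|z|^{-2r}$ vertices, so every
$f_v$ has the same squared norm $1+\frac{d}{d-1}R$. Let
$h_v=\sum_{w\sim v}f_w-\lambda f_v$. A vertex at distance $r\ge1$ from $v$ is at
distance $r-1$ from one neighbor of $v$, and $r+1$ from the others. For
$1\le r<R$, the value of $h_v$ there is therefore
\[
  z^{r-1}+(d-1)z^{r+1}-\lambda z^r=0 .
\]
It is also $0$ for $r>R+1$. On the three remaining spheres $r\in\{0,R,R+1\}$ it is
$O(|z|^r)$. Thus $\|h_v\|=O(1)$, uniformly in $R$. The function $y(v)=K_{ov}$ has
$y(o)=1$ and, by Cauchy--Schwarz,
\[
  |(Ay-\lambda y)(v)|=\frac{|\operatorname{Re}\langle f_o,h_v\rangle|}{\|f_o\|^2}
  \le\frac{\|h_v\|}{\|f_o\|}=O(R^{-1/2}).
\]
Since $\bar y(s)=\rho_R(s)$, Lemma~\ref{lem:mean} applies.
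\end{proof}

\subsection{Partially Labelled Trees}

Here $\lambda$ is again arbitrary. Coloring outward from $o$ shows that $T$ has
an equitable coloring with any prescribed color at $o$, unique up to
automorphisms fixing $o$.

Let $(H,S,\tau)$ be a partially labelled tree with a root $a$, chosen in $S$ if
$S\ne\emptyset$. Let $\nu(H)$ be the number of embeddings of $H$ in $T$ that send
$a$ to $o$. Let $\nu_i(H,\tau)$ be the number of these that respect $\tau$, when
$T$ is equitably colored and $o$ has color $i$.

\begin{lemma}\label{lem:target}
We have $B^{(H,S)}_\tau=\sum_i\nu_i(H,\tau)$. Moreover,
\[
  \frac1kB^{(H,S)}_\tau=\frac{\nu(H)}{k^{|S|}}\cdot
  \begin{cases}
    1&\text{if }|S|\le1,\\
    1+\psi(\tau(a),\tau(b))\,\varphi(s)&\text{if }S=\{a,b\}\text{ and }\dist_H(a,b)=s\geq 1.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Fix a full labelling $\hat\tau$ and embed $H$ outward from $a$. At a vertex $v$ of
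color $i$, the children of color $j$ can be placed in $(B_{ij})_{\deg_j(v)}$
ways. If the parent of $v$ has color $j$, one neighbor is already taken, and
this number must be divided by $B_{ij}$. The product over $v$ and $j$ is the term
of $\hat\tau$ in \eqref{eq:target}, which proves the first claim.

The sum $\sum_i\nu_i(H,\tau)$ is $k\nu(H)$ if $S=\emptyset$, and $\nu(H)$ if
$S=\{a\}$. Let $S=\{a,b\}$, so that only $i=\tau(a)$ contributes, and let $\sigma$
be the corresponding coloring of $T$. By symmetry, the $\nu(H)$ embeddings send
$b$ equally often to each vertex of the sphere of radius $s$. The function
$y(v)=\psi(\sigma(v),\tau(b))$ satisfies
\[
  (Ay)(v)=kB_{\sigma(v),\tau(b)}-d=\lambda y(v).
\]
By Lemma~\ref{lem:mean} with $\eps=0$, the fraction of the sphere with color
$\tau(b)$ is $\frac1k(1+\bar y(s))=\frac1k\bigl(1+\psi(\tau(a),\tau(b))\varphi(s)\bigr)$.
\end{proof}

\subsection{Reduction to the Tree}\label{sec:reduce}

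Call a vertex of a $d$-regular graph \emph{$\ell$-good} if its ball of radius
$\ell$ induces a tree. That ball is then a copy of the ball of radius $\ell$ in
$T$. Apart from Friedman's theorem, the next lemma is all that we use about the
randomness. It is a standard switching argument (see, e.g., \cite{MWW04}).

\begin{lemma}\label{lem:cycles}
Fix $\ell$. Under both $\PP$ and $\QQ$, w.h.p.\ all but $\sqrt n$ vertices are
$\ell$-good.
\end{lemma}

\begin{proof}
View $\QQ$ as the model with one color and $B=(d)$, and condition on the
coloring. Let $F$ be a set of $O(1)$ pairs, let $uv\notin F$, and consider a graph
of the model containing $F\cup\{uv\}$. Every vertex $u'$ colored like $u$ has a
neighbor $v'$ colored like $v$. For all but $O(1)$ choices of $u'$, the edge
$u'v'$ is not in $F$ and has no endpoint equal or adjacent to $u$ or $v$.
Replacing $uv,u'v'$ by $uv',u'v$ then gives a graph of the model containing $F$.
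Each graph is produced at most $d^2$ times, because in it $v'\sim u$ and
$u'\sim v$. Hence
\[
  \Pr[F\cup\{uv\}\subseteq E(\bm G)]\le O(1/n)\,\Pr[F\subseteq E(\bm G)].
\]
So any $m$ given edges are present with probability $O(n^{-m})$, and the expected
number of $m$-cycles is $O(1)$. A vertex that is not $\ell$-good lies within
distance $\ell$ of a cycle of length at most $2\ell+1$. The expected number of
such vertices is thus $O(1)$, and Markov's inequality finishes the proof.
\end{proof}

Now fix $\ell\ge D$ and a graph $G$ in which all but $\sqrt n$ vertices are
$\ell$-good. Consider a moment constraint $(H,S,\tau)$ whose components are
$(H_t,S_t,\tau_t)$ for $t\in[c]$. Root each component, at a labelled vertex if it
has one, and group the embeddings in \eqref{eq:count} by the tuple
$(u_1,\dots,u_c)\in[n]^c$ of images of the roots. Call a tuple \emph{generic} if
its entries are $\ell$-good and pairwise more than $2\ell$ apart. Suppose that
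$\pseudo$ takes values in $[-1,1]$ on monomials. We record three facts.
\begin{enumerate}
\item[(i)] There are $o(n^c)$ non-generic tuples, and every tuple carries $O(1)$
embeddings. So non-generic tuples contribute $o(n^c)$ to
$\pseudo p_{(H,S,\tau)}$.
\item[(ii)] The balls of radius $\ell$ about a generic tuple are disjoint copies
of the ball in $T$. Since $H$ has at most $D\le\ell$ edges, an embedding with
this tuple is an arbitrary choice of a rooted embedding of each $H_t$ in its own
ball.
\item[(iii)] If $H$ has a cycle, generic tuples carry no embeddings, and
$|V(H)|-|E(H)|\le c-1$. Both the count and its target are then $o(n^c)$, so the
constraint holds for large $n$.
\end{enumerate}
It therefore suffices to consider forests, for which the target is
\begin{equation}\label{eq:forest}
  n^c\prod_{t=1}^c\frac1kB^{(H_t,S_t)}_{\tau_t},
\end{equation}
and to compute the contribution of one generic tuple.

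\subsection{Proof of Theorem~\ref{thm:main}(a): The Planted Model}

Take $\ell=D$ and $\pseudo p=p(x^{\bm\sigma})$. Positivity and the hard
constraints are clear. For a forest, a generic tuple contributes
$\prod_t\nu_{\bm\sigma(u_t)}(H_t,\tau_t)$, by (ii) and equitability. Summing this
product over all tuples, rather than only generic ones, changes the total by
$o(n^c)$ and gives
\[
  \prod_{t=1}^c\frac nk\sum_{i\in[k]}\nu_i(H_t,\tau_t).
\]
By Lemma~\ref{lem:target}, this is \eqref{eq:forest}. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b): Upper Bound}

We follow the proof of the expander mixing lemma \cite{AC88}. Since
$2\sqrt{d-1}<|\lambda|\le d$, we have $d\ge3$. Fix $\mu$ with
$2\sqrt{d-1}<\mu<|\lambda|$. By Theorem~\ref{thm:friedman}, w.h.p.
\begin{equation}\label{eq:mixing}
  -\mu\,(I-J/n)\preceq A-dJ/n\preceq\mu\,(I-J/n).
\end{equation}
Suppose $\pseudo$ is feasible, and let $X_{uv}=\pseudo x_{u,1}x_{v,1}$. Then
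$X\succeq0$ and $X_{uu}=\pseudo x_{u,1}$. Apply the moment constraints for one
vertex, two isolated vertices, and one edge, with every vertex labelled $1$.
They give
\[
  \frac{\Tr X}{n}=\frac1k\pm\delta,\qquad
  \frac{\langle X,J\rangle-\Tr X}{n^2}=\frac1{k^2}\pm\delta,\qquad
  \frac{\langle X,A\rangle}{n}=\frac{B_{11}}k\pm\delta .
\]
Put $q=(k-1)/k^2$, so that $B_{11}/k-d/k^2=\lambda q$. Pairing \eqref{eq:mixing}
with $X/n$ yields
\[
  |\lambda|\,q-(d+1)\delta\le\mu\,(q+2\delta)+o(1).
\]
Since $\mu\le d$, this fails for large $n$ whenever
$\delta<(|\lambda|-\mu)q/(3d+1)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(c): Lower Bound}

Let $K$ be the matrix \eqref{eq:K} of the input graph, with the constant $R$ to be
chosen below. Let $\bm\omega:[n]\to[k]$ assign independent uniform colors, and
define
\[
  \pseudo p=\EE_{\bm\omega}\Bigl[p(x^{\bm\omega})
  \Bigl(1+\sum_{u<v}K_{uv}\,\psi(\bm\omega(u),\bm\omega(v))\Bigr)\Bigr].
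\]
The hard constraints hold because $\pseudo$ is a linear combination of
evaluations at true colorings. Each $\psi(\bm\omega(u),\bm\omega(v))$ has mean
zero even when one of its arguments is fixed. It follows that
\begin{equation}\label{eq:moments}
  \pseudo1=1,\qquad\pseudo x_{u,i}=\frac1k,\qquad
  \pseudo x_{u,i}x_{v,j}=\frac{1+K_{uv}\,\psi(i,j)}{k^2}.
\end{equation}
The last formula also holds for $u=v$, since $K_{uu}=1$. All these values lie in
$[-1,1]$. The covariance matrix of $\pseudo$ is
$\frac1kK\otimes(I-J/k)\succeq0$, which gives positivity.

For the moment constraints take $\ell=D+R$, and consider a forest and a generic
tuple. By (ii), the tuple carries $\prod_t\nu(H_t)$ embeddings $\phi$. We evaluate
$\pseudo\prod_{a\in S}x_{\phi(a),\tau(a)}$ using \eqref{eq:moments}.
\begin{itemize}
\item Suppose no component has two labelled vertices. If $|S|=2$, the images of
the labelled vertices are more than $2\ell-2D=2R$ apart, so their entry of $K$
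is zero. In all cases the value is $k^{-|S|}$.
\item Suppose $S=\{a,b\}$ lies in one component, with root $a$ and
$\dist_H(a,b)=s\le D$. Every path of length at most $R$ from $\phi(a)$ or
$\phi(b)$ stays in the ball of radius $\ell$ about $\phi(a)$, which is a copy of
the ball in $T$. So $K_{\phi(a)\phi(b)}=\rho_R(s)$, and the value is
$k^{-2}\bigl(1+\psi(\tau(a),\tau(b))\,\rho_R(s)\bigr)$.
\end{itemize}
Compare this with Lemma~\ref{lem:target}. Up to $o(n^c)$, the value of
$\pseudo p_{(H,S,\tau)}$ is the target \eqref{eq:forest} with $\rho_R(s)$ in place
of $\varphi(s)$. There are finitely many constraints, so by Lemma~\ref{lem:wave}
we can choose $R$, independently of $n$, so that this substitution changes each
target by at most $\delta n^c/2$. All constraints then hold for large $n$, on the
event of Lemma~\ref{lem:cycles}. \qed

\section{Low-Degree Analysis of Spiked Models}\label{sec:ld}

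We bound the moments of the overlap one at a time, as is done for subgaussian
rank-one priors in \cite{KWB19}. This removes the split into small and large
deviations used in \cite{BBKMW21}. The local subgaussian estimate, the
determinantal generating function, and the comparison for the block model are
ideas from \cite{BBKMW21}; we prove what we need of them.

Primes denote independent copies, $\exp^{\le D}(t)=\sum_{m\le D}t^m/m!$, and
$\bm Z=\bm U^\top\bm U'$. Note that
$\langle\bm U\bm U^\top,\bm U'\bm U'^\top\rangle=\|\bm Z\|_\F^2$.

\subsection{Moments of the Overlap}

\begin{lemma}\label{lem:overlap}
For $0<\theta<1$ there is $c_0>0$ such that
$\EE\exp^{\le D}\bigl(\theta\|\bm Z\|_\F^2/2n\bigr)=O(1)$ for $D\le c_0n$.
\end{lemma}

\begin{proof}
Fix $\kappa>1$ with $\theta\kappa^2<1$. For a $k\times k$ matrix $V$ with
$\|V\|_\F=1$, the variable $\langle V,\bm Z\rangle$ is a sum of $n$ independent,
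uniformly bounded, centered terms of variance at most $1$. By Taylor's theorem
there is $\eps>0$, independent of $V$ and $n$, such that
$\EE\cosh(t\langle V,\bm Z\rangle)\le e^{\kappa nt^2/2}$ for $|t|\le\eps$. For
$1\le m\le\eps^2n/2$, take $t^2=2m/(\kappa n)$ and use
$w^{2m}\le(2m)!\cosh w$ to obtain
\[
  \EE\langle V,\bm Z\rangle^{2m}\le(2m)!\,\Bigl(\frac{e\kappa n}{2m}\Bigr)^m .
\]
Choose a finite net $\mathcal V$ of such matrices with
$\|Z\|_\F^2\le\kappa\max_{V\in\mathcal V}\langle V,Z\rangle^2$ for all $Z$. Using
$(2m)!\le4^m(m!)^2$ and $m!\le e\sqrt m\,(m/e)^m$, we get
\[
  \frac1{m!}\,\EE\Bigl(\frac{\theta\|\bm Z\|_\F^2}{2n}\Bigr)^m
  \le|\mathcal V|\,(\theta\kappa^2)^m\,\frac{(2m)!}{m!}\Bigl(\frac e{4m}\Bigr)^m
  \le e\,|\mathcal V|\sqrt m\,(\theta\kappa^2)^m .
\]
This is summable in $m$, so we may take $c_0=\eps^2/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ld}}

The quantity $\|L^{\le D}\|^2$ is the sum of the squared planted means of any
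basis of the polynomials of degree at most $D$ that is orthonormal under the
null. For a standard Gaussian null we use $H_\alpha/\sqrt{\alpha!}$, where the
Hermite polynomials are defined by
$\sum_\alpha H_\alpha(y)a^\alpha/\alpha!=e^{\langle a,y\rangle-\|a\|^2/2}$. For a
random vector $\bm\xi$, the multinomial theorem gives
\[
  \Phi(\bm\xi):=\sum_{|\alpha|\le D}\frac{(\EE\bm\xi^\alpha)^2}{\alpha!}
  =\EE\exp^{\le D}\langle\bm\xi,\bm\xi'\rangle .
\]
In each model we compare $\|L^{\le D}\|^2$ with some $\Phi(\bm\xi)$ and apply
Lemma~\ref{lem:overlap}.

\paragraph{The Wigner model.}
Rescale the entries on and above the diagonal so that the noise is standard.
The planted observation $\bm y$ is then a signal $\bm\xi$ plus this noise, with
$\langle\bm\xi,\bm\xi'\rangle=\beta^2\|\bm Z\|_\F^2/2n$. The generating function
gives $\EE H_\alpha(\bm y)=\EE\bm\xi^\alpha$, so $\|L^{\le D}\|^2=\Phi(\bm\xi)$.
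Apply the lemma with any $\theta\in(\beta^2,1)$.

\paragraph{The Wishart model.}
Given $\bm X$, let $\bm\Sigma=I_N\otimes\bm X$ and
$\bm\xi\sim\mathcal N(0,|\beta|\bm\Sigma)$. Conditionally on $\bm X$, the planted
observation $\bm y$ and the vector $\bm\xi$ satisfy
\[
  \EE e^{\langle a,\bm y\rangle-\|a\|^2/2}=e^{\beta a^\top\bm\Sigma a/2},\qquad
  \EE e^{\langle a,\bm\xi\rangle}=e^{|\beta|a^\top\bm\Sigma a/2}.
\]
Hence $\EE H_\alpha(\bm y)$ equals $\EE\bm\xi^\alpha$ up to a sign that does not
depend on $\bm X$, and again $\|L^{\le D}\|^2=\Phi(\bm\xi)$.

Condition on $\bm X$ and $\bm X'$, and let $\mu_1,\dots,\mu_n$ be the squared
singular values of $|\beta|\bm X^{1/2}\bm X'^{1/2}$. Their sum is
$\mu=\beta^2\langle\bm X,\bm X'\rangle\le\beta^2\|\bm Z\|_\F^2/n^2$. The variable
$\langle\bm\xi,\bm\xi'\rangle$ is a sum of $N$ independent copies of
$\sum_i\sqrt{\mu_i}\,\bm g_i\bm g_i'$, with independent standard Gaussians
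$\bm g_i,\bm g_i'$. So for small $t$,
\[
  \EE e^{t\langle\bm\xi,\bm\xi'\rangle}=\prod_i(1-t^2\mu_i)^{-N/2}
  =\exp\Bigl(\frac N2\sum_{j\ge1}\frac{t^{2j}}j\sum_i\mu_i^j\Bigr).
\]
Since $\sum_i\mu_i^j\le\mu^j$, this series is dominated coefficientwise by
$(1-t^2\mu)^{-N/2}$. Its odd coefficients vanish, and for $2m\le D$ the
coefficient of $t^{2m}$ is at most $((N+D)\mu/2)^m/m!$. Therefore
\[
  \Phi(\bm\xi)\le\EE\exp^{\le D}\Bigl(\frac{\beta^2(N+D)}n\cdot\frac{\|\bm Z\|_\F^2}{2n}\Bigr).
\]
Fix $\theta\in(\beta^2/\gamma,1)$. If $c_0$ is small enough, then
$\beta^2(N+D)/n\le\theta$ for large $n$, and the lemma applies.

\paragraph{The block model.}
Let $p=d/n$. Give $\bm U$ the rows $\sqrt k\,e_{\bm\sigma(u)}-\mathbf 1/\sqrt k$.
They are centered with covariance $I-J/k$, and
$(\bm U\bm U^\top)_{uv}=\psi(\bm\sigma(u),\bm\sigma(v))$. The multilinear
monomials in $(\bm G_{uv}-p)/\sqrt{p(1-p)}$, for $u<v$, form an orthonormal basis
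under the null. Given the colors, these variables are independent with means
$\bm\xi_{uv}=\eta\sqrt{p/(1-p)}\,(\bm U\bm U^\top)_{uv}$. Append coordinates
$\bm\xi_{uu}$ given by the same formula divided by $\sqrt2$. Then
$\|L^{\le D}\|^2$ is a partial sum of $\Phi(\bm\xi)$, and
\[
  \langle\bm\xi,\bm\xi'\rangle=\frac{d\eta^2}{1-p}\cdot\frac{\|\bm Z\|_\F^2}{2n}.
\]
Apply the lemma with any $\theta\in(d\eta^2,1)$. \qed

\begin{thebibliography}{BBKMW21}

\bibitem[AC88]{AC88}
N.~Alon and F.~R.~K. Chung.
Explicit construction of linear sized tolerant networks.
\emph{Discrete Mathematics}, 72:15--19, 1988.

\bibitem[BBKMW21]{BBKMW21}
A.~S. Bandeira, J.~Banks, D.~Kunisky, C.~Moore, and A.~S. Wein.
Spectral planting and the hardness of refuting cuts, colorability, and
communities in random graphs. In \emph{COLT}, 2021. arXiv:2008.12237.

\bibitem[BMR21]{BMR21}
J.~Banks, S.~Mohanty, and P.~Raghavendra.
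Local statistics, semidefinite programming, and community detection.
In \emph{SODA}, 2021. arXiv:1911.01960.

\bibitem[Bor20]{Bor20}
C.~Bordenave.
A new proof of Friedman's second eigenvalue theorem and its extension to random
lifts. \emph{Annales Scientifiques de l'\'Ecole Normale Sup\'erieure}, 53, 2020.

\bibitem[BT19]{BT19}
J.~Banks and L.~Trevisan.
Vector colorings of random, Ramanujan, and large-girth irregular graphs.
arXiv:1907.02539, 2019.

\bibitem[CGHV15]{CGHV15}
E.~Cs\'oka, B.~Gerencs\'er, V.~Harangi, and B.~Vir\'ag.
Invariant Gaussian processes and independent sets on regular graphs of large
girth. \emph{Random Structures \& Algorithms}, 47, 2015.

\bibitem[DMOSS19]{DMOSS19}
Y.~Deshpande, A.~Montanari, R.~O'Donnell, T.~Schramm, and S.~Sen.
The threshold for SDP-refutation of random regular NAE-3SAT.
In \emph{SODA}, 2019. arXiv:1804.05230.

\bibitem[Elo09]{Elo09}
Y.~Elon. Gaussian waves on the regular tree. arXiv:0907.5065, 2009.

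\bibitem[Fri08]{Fri08}
J.~Friedman.
A proof of Alon's second eigenvalue conjecture and related problems.
\emph{Memoirs of the American Mathematical Society}, 195(910), 2008.

\bibitem[Hof70]{Hof70}
A.~J. Hoffman. On eigenvalues and colorings of graphs.
In \emph{Graph Theory and its Applications}, 1970.

\bibitem[KWB19]{KWB19}
D.~Kunisky, A.~S. Wein, and A.~S. Bandeira.
Notes on computational hardness of hypothesis testing: Predictions using the
low-degree likelihood ratio. arXiv:1907.11636, 2019.

\bibitem[KY24]{KY24}
D.~Kunisky and X.~Yu.
Computational hardness of detecting graph lifts and certifying lift-monotone
properties of random regular graphs. arXiv:2404.17012, 2024.

\bibitem[LRS15]{LRS15}
J.~R. Lee, P.~Raghavendra, and D.~Steurer.
Lower bounds on the size of semidefinite programming relaxations.
In \emph{STOC}, 2015.

\bibitem[MS16]{MS16}
A.~Montanari and S.~Sen.
Semidefinite programs on sparse random graphs and their application to
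community detection. In \emph{STOC}, 2016. arXiv:1504.05910.

\bibitem[MWW04]{MWW04}
B.~D. McKay, N.~C. Wormald, and B.~Wysocka.
Short cycles in random regular graphs.
\emph{Electronic Journal of Combinatorics}, 11, 2004.

\bibitem[Nil91]{Nil91}
A.~Nilli. On the second eigenvalue of a graph.
\emph{Discrete Mathematics}, 91:207--210, 1991.

\bibitem[TPM21]{TPM21}
J.~K. Thompson, O.~Parekh, and K.~Marwaha.
An explicit vector algorithm for high-girth MaxCut. arXiv:2108.12477, 2021.

\bibitem[Yu26]{Yu26}
X.~Yu.
Analysis of polynomial threshold functions on random regular graphs:
Computational complexity of detecting noisy random lifts.
arXiv:2608.28539, 2026.

\end{thebibliography}

\end{document}
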